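\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\imag}{\sqrt{-1}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

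\title[The Hitchin--Kobayashi correspondence for quiver bundles]
{A short proof of the Hitchin--Kobayashi correspondence for quiver bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A twisted quiver bundle of degree zero over a compact K\"ahler manifold
carries a solution of the quiver vortex equations precisely when it is
polystable. We give a short proof of this theorem of \'Alvarez-C\'onsul
and Garc\'{\i}a-Prada. The estimates rest on one identity comparing two
metrics. Applied to a resolvent of their ratio, it yields the
destabilizing subsheaf in a single limit. No case of the correspondence
is assumed, and we include a two-page proof of the Uhlenbeck--Yau
regularity theorem for weakly holomorphic subbundles.
\end{abstract}

\maketitle

\section*{Introduction}

A quiver is a directed graph. A \emph{twisted quiver bundle} over a
complex manifold $X$ has a holomorphic vector bundle at each vertex,
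and at each arrow a homomorphism from the bundle at the tail, tensored
with a fixed bundle, to the bundle at the head. Vector bundles, Higgs
bundles, holomorphic triples and holomorphic chains are examples. For
$X$ compact and K\"ahler, \'Alvarez-C\'onsul and Garc\'{\i}a-Prada
\cite{AG} introduced a system of equations for hermitian metrics on such
an object, the \emph{quiver vortex equations}, together with a notion
of stability. Both depend on two real parameters for each vertex. They
proved that the equations are solvable exactly for the polystable
objects of degree zero. Here we give a short proof of their theorem, for
all values of the parameters and arbitrary twisting bundles.

The theorem contains that of Donaldson, Uhlenbeck and Yau
\cite{D1,D2,UY} on Hermitian--Einstein metrics, whose proofs serve as
models for the general case. The proof in \cite{AG} is variational, in
the manner of Simpson \cite{S} and Bradlow \cite{B}. It needs a modified
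Donaldson functional, a functional calculus for Sobolev endomorphisms,
and a filtration built from the eigenvalues of a limit of logarithms of
metrics. The continuity method of Uhlenbeck and Yau adds a term
$\eps\log h$ to the equation, where $h$ is the ratio of the unknown
metric to a fixed one, and extracts a destabilizing subsheaf from a
double limit of fractional powers of $h$. See \cite{LT1} for an
exposition, and \cite{LT2,HH} for extensions of the correspondence to
decorated bundles and quiver bundles on non-K\"ahler manifolds.

The work closest to ours is a recent proof of the
Donaldson--Uhlenbeck--Yau theorem by Wang, Yang and Yau \cite{WYY}, who
note that it adapts to Higgs bundles. They replace the logarithm by an
algebraic term. They first solve the perturbed equation, using a
comparison principle, a gradient estimate of Bochner type, and a
curvature characterization of the least slope of a quotient sheaf. A
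further argument then lets $\eps$ tend to zero. Iterative constructions
based on their results appear in \cite{CSZ,FXYY}.

We borrow their perturbation, in the dual form
\[
 m(Kh)=\eps(1-h),
\]
where $m(H)=0$ is the system to be solved and $K$ is a fixed metric. We
use it as a continuity path, and one compactness statement gives both
closedness and the limit $\eps\to0$. The difference $m(Kh)-m(K)$ is
described by an identity (Lemma \ref{lem:identity}) in which an
endomorphism $s$ can be chosen freely. The choice $s=h$ bounds $h$ from
above, and $s=1$ controls its determinant. The main simplification is
the choice
\[
 s=\delta(h+\delta)^{-1}.
\]
For this $s$ the identity is exactly a Chern--Weil formula. If $h$
degenerates, one weak limit gives a projection that is weakly
holomorphic, is preserved by the arrows, and has non-negative degree.
No functional, comparison principle or pointwise gradient estimate is
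needed, and the only non-scalar function of $h$ that we differentiate is
rational. The arrows, the twisting bundles and the parameters are
absorbed into the notation at the start.

To pass from the projection to a coherent subsheaf, the proofs above
rely on the regularity theorem of Uhlenbeck and Yau \cite{UY}. Since
this is a substantial part of the difficulty, we prove it too, in
Section \ref{sec:regularity}. The proofs in \cite{P,LT2} restrict to
lines and then invoke a theorem on separately meromorphic maps, due to
Shiffman \cite{Sh}. We also restrict to slices, but only where the
energy is small. There the map is bounded on most slices, and polynomial
approximation is enough. A reader who accepts the regularity theorem, as
is done in \cite{AG}, can stop at the end of Section \ref{sec:HK}.

Besides standard facts on linear elliptic operators, Sobolev spaces and
coherent sheaves, we quote four classical results, each stated where it
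is used: the Chern--Weil formula for a subsheaf, Wente's inequality, a
density lemma for Hausdorff measure, and Levi's extension theorem.

\section{Twisted quiver bundles}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of complex
dimension $n$. Let $Q$ be a quiver. We write $v$ for its vertices, $a$
for its arrows, and $a^-,a^+$ for the tail and the head of $a$. For each
arrow we fix a holomorphic vector bundle $M_a$ with a hermitian metric.

\begin{definition}
A \emph{$Q$-bundle} $\cR=(\cE,\phi)$, twisted by $M$, consists of
holomorphic vector bundles $\cE_v$ and holomorphic homomorphisms
$\phi_a\colon\cE_{a^-}\otimes M_a\to\cE_{a^+}$, only finitely many of
which are non-zero. A \emph{$Q$-subsheaf} $\cR'\subset\cR$ is a family
of coherent subsheaves $\cE'_v\subset\cE_v$ with
$\phi_a(\cE'_{a^-}\otimes M_a)\subset\cE'_{a^+}$ for all $a$. It is
\emph{saturated} if every $\cE_v/\cE'_v$ is torsion-free, and
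\emph{proper} if $0<\sum_v\rk\cE'_v<\sum_v\rk\cE_v$.
\end{definition}

Vertices with $\cE_v=0$ and arrows with $\phi_a=0$ play no role, so we
take $Q$ to be finite. An \emph{endomorphism} of $\cR$ is a family of
holomorphic endomorphisms $s_v$ of $\cE_v$ with
$\phi_a(s_{a^-}\otimes1)=s_{a^+}\phi_a$ for all $a$.

\section{Gauge equations and stability}

Fix real numbers $\sigma_v>0$ and $\tau_v$. The symbol $\int$ denotes
the mean value over $X$, and $\Lambda$ is contraction with $\omega$.

\subsection{Gauge equations}

A \emph{metric} $H$ on $\cR$ is a family of smooth hermitian metrics
$H_v$ on the bundles $\cE_v$. Let $F_{H_v}$ be the curvature of the
Chern connection and $\phi_a^{*H}$ the adjoint of $\phi_a$.

\begin{definition}
The \emph{quiver $(\sigma,\tau)$-vortex equations} for $H$ are
\begin{equation}\label{eq:vortex}
 \sigma_v\imag\Lambda F_{H_v}+\sum_{a^+=v}\phi_a\phi_a^{*H}
 -\sum_{a^-=v}\tr_{M_a}(\phi_a^{*H}\phi_a)=\tau_v
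 \qquad\text{for all }v.
\end{equation}
\end{definition}

The partial trace $\tr_{M_a}(\phi_a^{*H}\phi_a)$ is the endomorphism of
$\cE_{a^-}$ written $\phi_a^{*H_a}\circ\phi_a$ in \cite{AG}.

\subsection{Stability}

We normalize degrees so that $\deg\cF=\int\tr\imag\Lambda F_K$ for a
hermitian holomorphic bundle $(\cF,K)$. The degree of a torsion-free
sheaf is that of its determinant.

\begin{definition}
The \emph{degree} and the \emph{slope} of a $Q$-subsheaf $\cR'$ are
\[
 \deg_{\sigma,\tau}\cR'=\sum_v(\sigma_v\deg\cE'_v-\tau_v\rk\cE'_v),
 \qquad
 \mu_{\sigma,\tau}(\cR')=\frac{\deg_{\sigma,\tau}\cR'}
 {\sum_v\sigma_v\rk\cE'_v}.
\]
We call $\cR$ \emph{stable} if
$\mu_{\sigma,\tau}(\cR')<\mu_{\sigma,\tau}(\cR)$ for every proper
$Q$-subsheaf $\cR'$, \emph{semistable} if the weak inequality holds, and
\emph{polystable} if it is a direct sum of stable $Q$-bundles of equal
slope.
\end{definition}

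Saturating each $\cE'_v$ gives a $Q$-subsheaf with the same ranks and
no smaller degree. Hence only saturated $Q$-subsheaves need be tested.

\section{Hitchin--Kobayashi correspondence}\label{sec:HK}

The following is \cite[Theorem 3.1]{AG}.

\begin{theorem}\label{thm:main}
A $Q$-bundle $\cR$ with $\deg_{\sigma,\tau}\cR=0$ has a metric
satisfying \eqref{eq:vortex} if and only if it is polystable. Any two
such metrics $K$ and $H$ differ by an automorphism of $\cR$. More
precisely, there is a decomposition $\cR=\bigoplus_j\cR_j$ into stable
summands, orthogonal for both metrics, such that $H=\lambda_jK$ on
$\cR_j$ for constants $\lambda_j>0$.
\end{theorem}

\begin{remark}
When isomorphic summands occur, the decomposition may depend on $K$ and
$H$, as it already does for $\cO_X\oplus\cO_X$.
\end{remark}

\subsection{Notation and two formulas}

From now on $\deg_{\sigma,\tau}\cR=0$. Let $S=\bigoplus_v\End\cE_v$, and
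put $\Tr s=\sum_v\sigma_v\tr s_v$ for a section $s$ of $S$. Given a
metric $K$, every other metric has the form $H=Kh$, meaning
$(\xi,\eta)_H=(h\xi,\eta)_K$, where $h$ is a positive $K$-selfadjoint
section of $S$. Note that $h$ is also $H$-selfadjoint.

Let $m(H)_v$ be the left side of \eqref{eq:vortex} minus the right
side, divided by $\sigma_v$. Then $m(H)$ is an $H$-selfadjoint section
of $S$, and the equations read $m(H)=0$. The arrow terms cancel in
$\Tr m(H)$, so
\begin{equation}\label{eq:mean}
 \int\Tr m(H)=\deg_{\sigma,\tau}\cR=0 .
\end{equation}

For a section $s$ of $S$, define a section $Ds$ of
\[
 \bigoplus_v\bigl(\Lambda^{0,1}T^*X\otimes\End\cE_v\bigr)\ \oplus\
 \bigoplus_a\Hom(\cE_{a^-}\otimes M_a,\cE_{a^+})
\]
by
\[
 (Ds)_v=\dbar s_v,\qquad (Ds)_a=\phi_a(s_{a^-}\otimes1)-s_{a^+}\phi_a .
\]
Thus $Ds=0$ says that $s$ is an endomorphism of $\cR$. Sections of $S$
act on this bundle by composition on either side, and we abbreviate
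$(Ds)_a=\phi_as-s\phi_a$. We have the Leibniz rule
$D(ss')=(Ds)s'+s(Ds')$. A metric $K$ gives the inner product
\[
 \langle\alpha,\beta\rangle
 =\sum_v\sigma_v\imag\Lambda\tr(\beta_v^*\wedge\alpha_v)
 +\sum_a\tr(\alpha_a\beta_a^*),
\]
for which left and right multiplication by a $K$-selfadjoint section of
$S$ are selfadjoint. Adjoints and norms refer to $K$ unless another
metric is indicated.

\begin{lemma}\label{lem:identity}
For any metrics $K$ and $H=Kh$, and any smooth section $s$ of $S$,
\begin{equation}\label{eq:identity}
 \Tr\bigl((m(H)-m(K))s\bigr)
 =\imag\Lambda\dbar\Tr\bigl(h^{-1}(\partial_Kh)s\bigr)
 +\langle Ds,(Dh)h^{-1}\rangle .
\end{equation}
The first term on the right has mean value zero.
\end{lemma}

\begin{proof}
At each vertex $F_H-F_K=\dbar\theta$, where
$\theta=h^{-1}\partial_Kh=((\dbar h)h^{-1})^*$. The formula
\[
 \tr((\dbar\theta)s)=\dbar\tr(\theta s)+\tr(\theta\wedge\dbar s)
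\]
gives the first term on the right and the vertex part of the second.
Since $\phi_a^{*H}=(h\phi_ah^{-1})^*$, the contribution of an arrow $a$
to $\Tr(m(H)s)$ is
\begin{equation}\label{eq:arrow}
 \tr(\phi_a\phi_a^{*H}s)-\tr(\phi_a^{*H}\phi_as)
 =-\langle(Ds)_a,h\phi_ah^{-1}\rangle .
\end{equation}
Subtract the same expression with $h=1$, and use
$\phi_a-h\phi_ah^{-1}=(Dh)_ah^{-1}$. This gives the arrow part. The last
assertion is Stokes' theorem.
\end{proof}

Write $\square=\imag\Lambda\dbar\partial$, which on functions is half
the non-negative Laplacian. The cases $s=h$ and $s=1$ of
\eqref{eq:identity} are
\begin{align}
 \square\Tr h+|(Dh)h^{-1/2}|^2&=\Tr\bigl((m(H)-m(K))h\bigr),
 \label{eq:trace}\\
 \square\sum_v\sigma_v\log\det h_v&=\Tr\bigl(m(H)-m(K)\bigr).
 \label{eq:det}
\end{align}

Let $L^p_k$ denote the Sobolev space with $k$ derivatives in $L^p$.
Recall the Chern--Weil formula for a saturated subsheaf $\cF'$ of a
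hermitian holomorphic bundle $(\cF,K)$; see \cite[Chapter V, \S8]{Ko}
and \cite[\S3]{S}. It says that the orthogonal projection $\pi$ onto
$\cF'$, defined off an analytic set of codimension at least two, is of
class $L^2_1$, and that
$\deg\cF'=\int(\tr(\pi\imag\Lambda F_K)-|\dbar\pi|^2)$.

\begin{lemma}\label{lem:CW}
If $\pi$ is the $K$-orthogonal projection onto a saturated $Q$-subsheaf
$\cR'$, then
\[
 \deg_{\sigma,\tau}\cR'=\int\Tr(m(K)\pi)-\int|D\pi|^2 .
\]
\end{lemma}

\begin{proof}
Since $\phi_a\pi=\pi\phi_a\pi$, we have $(D\pi)_a=-\pi\phi_a(1-\pi)$.
By \eqref{eq:arrow}, the arrow $a$ contributes $|(D\pi)_a|^2$ to
$\Tr(m(K)\pi)$. So the arrow terms cancel on the right side, and what
remains is the Chern--Weil formula at each vertex.
\end{proof}

\subsection{Solvability implies polystability}\label{sub:easy}

Let $m(K)=0$. We show by induction on $\sum_v\rk\cE_v$ that $\cR$ is a
$K$-orthogonal sum of stable $Q$-bundles of degree zero. If $\cR$ is not
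stable, it has a proper saturated $Q$-subsheaf of non-negative degree.
Lemma \ref{lem:CW} gives $D\pi=0$, so $\pi$ is holomorphic and is an
endomorphism of $\cR$. Hence $\cR$ is the orthogonal sum of the
$Q$-bundles $\ker\pi$ and $\ker(1-\pi)$. Each satisfies
\eqref{eq:vortex}, and so has degree zero by the first equality in
\eqref{eq:mean}. The inductive hypothesis applies to both. \qed

\subsection{The perturbed equations}

We choose the reference metric so that the path has a known starting
point, a device used in \cite{LT1}. Take any metric $H_0$, and take
$\eps_0>0$ so large that $h_0=1-m(H_0)/\eps_0$ is positive. Put
$K=H_0h_0^{-1}$. Then $h_0$ solves
\begin{equation}\label{eq:path}
 m(Kh)=\eps(1-h)
\end{equation}
for $\eps=\eps_0$. By a solution we always mean a smooth, positive,
$K$-selfadjoint section $h$ of $S$.

\begin{proposition}\label{prop:open}
The set of $\eps>0$ for which \eqref{eq:path} has a solution is open.
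\end{proposition}

\begin{proof}
Let $h$ be a solution for $\eps$, and let $H=Kh$. For small
$H$-selfadjoint $s$, put
\[
 \Phi(s,\eps')=(1+s)\bigl(m(H(1+s))-\eps'(1-h(1+s))\bigr).
\]
The second factor is selfadjoint for $H(1+s)$, so $\Phi(s,\eps')$ is
$H$-selfadjoint. We regard $\Phi$ as a smooth map from $C^{2,\alpha}$ to
$C^{0,\alpha}$ sections. Its derivative in $s$ at $(0,\eps)$ is
$Ls=\dot m(s)+\eps hs$, where $\dot m(s)$ is the derivative of
$m(H(1+ts))$ at $t=0$. The operator $L$ equals
$\imag\Lambda\dbar\partial_H$ plus terms of order zero, so it is
elliptic of index zero. Apply \eqref{eq:identity} to the metrics $H$ and
$H(1+ts)$, integrate, and differentiate at $t=0$. We obtain
\[
 \int\Tr((Ls)s)=\int|Ds|_H^2+\eps\int\Tr(hs^2),
\]
which is positive for $s\ne0$. Thus $L$ is invertible. The implicit
function theorem gives solutions for $\eps'$ near $\eps$, and they are
smooth by elliptic regularity.
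\end{proof}

\begin{proposition}\label{prop:compact}
Let $\cR$ be stable. Let $h_j$ solve \eqref{eq:path} for
$\eps_j\in(0,\eps_0]$, where $\eps_j\to\eps\geq0$. Then a subsequence of
$h_j$ converges smoothly to a solution for $\eps$.
\end{proposition}

The proof occupies the next three subsections. We pass to subsequences
without changing notation, and $C$ denotes constants independent of $j$.

\subsection{The upper bound}

Let $u\geq0$ be a smooth function with $\square u\leq A$, where $A$ is a
constant. For every $t>0$,
\begin{equation}\label{eq:heat}
 \sup u\leq tA+C_t\int u,
\end{equation}
with $C_t$ depending only on $t$ and $(X,\omega)$. Indeed,
$u-e^{-t\square}u=\int_0^te^{-t'\square}\square u\,dt'\leq tA$, and the
heat kernel at time $t$ is bounded.

\begin{lemma}\label{lem:upper}
The sequence $h_j$ is bounded uniformly and in $L^2_1$. A subsequence
converges almost everywhere to a section $h_\infty\geq0$ with
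$\int\Tr h_\infty=\Tr1>0$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:mean} and \eqref{eq:path} give $\int\Tr h_j=\Tr1$.
By \eqref{eq:trace},
\[
 \square\Tr h_j+|(Dh_j)h_j^{-1/2}|^2
 =\Tr\bigl((\eps_j-\eps_jh_j-m(K))h_j\bigr)\leq C\Tr h_j .
\]
Apply \eqref{eq:heat} with $A=C\sup\Tr h_j$ and $t=1/(2C)$. This bounds
$\sup\Tr h_j$. Integrating the same inequality now bounds
$\int|Dh_j|^2$. Since $\partial_Kh_j=(\dbar h_j)^*$, the sequence is
bounded in $L^2_1$. Rellich's theorem and dominated convergence give the
last assertion.
\end{proof}

In particular $m(Kh_j)=\eps_j(1-h_j)$ is uniformly bounded.

\subsection{Stability implies the lower bound}

\begin{lemma}\label{lem:lower}
If $h_j^{-1}$ is not uniformly bounded, then $\cR$ has a proper
$Q$-subsheaf $\cR'$ with
$\deg_{\sigma,\tau}\cR'\geq\eps\sum_v\sigma_v\rk\cE'_v\geq0$.
\end{lemma}

\begin{proof}
We may assume that $\sup|h_j^{-1}|\to\infty$. By the upper bound, the
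infimum of $u_j=\sum_v\sigma_v\log\det h_{j,v}$ tends to $-\infty$. By
\eqref{eq:det}, $\square u_j$ is uniformly bounded, so the oscillation
of $u_j$ is bounded. Hence $u_j\to-\infty$ uniformly, and $h_\infty$ has
a kernel at almost every point. Let $\pi$ be the orthogonal projection
onto this kernel. Then $\pi\neq0$, and $\pi\neq1$ because
$h_\infty\neq0$.

For fixed $\delta>0$, the sections $\delta(h_j+\delta)^{-1}$ converge in
$L^2$ to $\delta(h_\infty+\delta)^{-1}$, and the latter converges in
$L^2$ to $\pi$ as $\delta\to0$. Along a subsequence we can therefore
choose $\delta_j\to0$ so that
\[
 \pi_j:=\delta_j(h_j+\delta_j)^{-1}\longrightarrow\pi
 \qquad\text{in $L^2$ and almost everywhere.}
\]
We have $0<\pi_j<1$ and $h_j\pi_j=\delta_j(1-\pi_j)$. Applying $D$ to
$h_j=\delta_j(\pi_j^{-1}-1)$ gives
\[
 (Dh_j)h_j^{-1}=-\pi_j^{-1}(D\pi_j)(1-\pi_j)^{-1}.
\]
Put $\beta_j=\pi_j^{-1/2}(D\pi_j)(1-\pi_j)^{-1/2}$, and integrate
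\eqref{eq:identity} with $s=\pi_j$. The result is
\begin{equation}\label{eq:key}
 \int\Tr(m(K)\pi_j)-\int|\beta_j|^2=\int\Tr(m(Kh_j)\pi_j)
 =\eps_j\int\Tr\bigl(\pi_j-\delta_j(1-\pi_j)\bigr).
\end{equation}
Thus $\beta_j$ is bounded in $L^2$, and we may assume that it converges
weakly to some $\beta$. In the formula
$D\pi_j=\pi_j^{1/2}\beta_j(1-\pi_j)^{1/2}$, the outer factors are bounded
and converge almost everywhere to $\pi$ and $1-\pi$. Therefore
\[
 D\pi=\pi\beta(1-\pi).
\]
It follows that $\pi\in L^2_1$, that $(1-\pi)D\pi=0$, and that
$\int|D\pi|^2\leq\liminf\int|\beta_j|^2$. So \eqref{eq:key} yields
\begin{equation}\label{eq:limit}
 \int\Tr(m(K)\pi)-\int|D\pi|^2\geq\eps\int\Tr\pi .
\end{equation}

Let $\cE'_v$ be the sheaf of holomorphic sections of $\cE_v$ that are
fixed by $\pi_v$ almost everywhere. The vertex components of
$(1-\pi)D\pi=0$ say that $(1-\pi_v)\dbar\pi_v=0$. By Theorem
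\ref{thm:regularity} below, $\cE'_v$ is coherent and saturated, with
orthogonal projection $\pi_v$. The arrow components say that
$(1-\pi)\phi_a\pi=0$, so these sheaves form a $Q$-subsheaf. It is proper
because $\pi\neq0,1$. By Lemma \ref{lem:CW}, its degree is the left side
of \eqref{eq:limit}.
\end{proof}

\subsection{Smooth convergence}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
By stability and Lemmas \ref{lem:upper} and \ref{lem:lower}, we have
$C^{-1}\leq h_j\leq C$ and $h_j\to h_\infty$ almost everywhere. As in
\cite{D1}, we measure the distance between $Kh_i$ and $Kh_j$ by
\[
 u_{ij}=\Tr(h_i^{-1}h_j+h_j^{-1}h_i-2)\geq0 .
\]
Formula \eqref{eq:trace}, applied to these two metrics in both orders,
gives $\square u_{ij}\leq C$. Also $\int u_{ij}\to0$ as $i,j\to\infty$.
Since $t$ is arbitrary in \eqref{eq:heat}, we get $\sup u_{ij}\to0$.
Hence $h_j$ converges uniformly.

Expanding $\dbar(h^{-1}\partial_Kh)$ puts \eqref{eq:path} in the form
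\begin{equation}\label{eq:semilinear}
 \imag\Lambda\dbar\partial_Kh
 =\imag\Lambda(\dbar h\wedge h^{-1}\partial_Kh)+b(x,h,\eps),
\end{equation}
where $b$ is smooth for $h>0$ and involves no derivatives of $h$. Fix
$p>2n$. For $j\geq N$, the difference $w=h_j-h_N$ satisfies
$|\Lambda\dbar\partial_Kw|\leq C|\nabla w|^2+C_N$. The elliptic $L^p$
estimate and the Gagliardo--Nirenberg inequality
$\|\nabla w\|^2_{L^{2p}}\leq C\|w\|_{L^\infty}\|w\|_{L^p_2}$ give
\[
 \|w\|_{L^p_2}\leq C\|w\|_{L^\infty}\|w\|_{L^p_2}+C_N ,
\]
with $C$ independent of $N$. Fix $N$ so that $C\|w\|_{L^\infty}\leq1/2$
for all $j\geq N$. Then $h_j$ is bounded in $L^p_2$, hence in
$C^{1,\alpha}$ for some $\alpha>0$. Schauder estimates for
\eqref{eq:semilinear} now bound all derivatives. So $h_j$ converges
smoothly, and its limit is a solution.
\end{proof}

\subsection{Polystability implies existence; uniqueness}

Let $\cR$ be stable. By Propositions \ref{prop:open} and
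\ref{prop:compact}, the set of $\eps\in(0,\eps_0]$ for which
\eqref{eq:path} is solvable is open and closed in $(0,\eps_0]$. It
contains $\eps_0$, so it is the whole interval. Proposition
\ref{prop:compact} with $\eps_j\to0$ then gives a metric with $m(H)=0$.
If $\cR$ is polystable, its stable summands have degree zero, and we
take the orthogonal sum of their solutions.

Now let $K$ and $H=Kh$ be any two solutions of \eqref{eq:vortex}.
Integrating \eqref{eq:trace} gives $Dh=0$. The coefficients of the
characteristic polynomial of $h$ are then holomorphic, hence constant.
So $h^{1/2}$ and the spectral projections of $h$ are polynomials in $h$
with constant coefficients, and are endomorphisms of $\cR$. The
automorphism $h^{1/2}$ pulls $K$ back to $H$. The eigenbundles of $h$
split $\cR$ into orthogonal $Q$-bundles, on each of which $H$ is a
constant multiple of $K$. By \S\ref{sub:easy}, each of them splits
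orthogonally into stable summands. This proves Theorem \ref{thm:main}.
\qed

\begin{remark}
For $\eps>0$ the subsheaf in Lemma \ref{lem:lower} has positive degree.
So if $\cR$ is only semistable, \eqref{eq:path} is still solvable for all
$\eps\in(0,\eps_0]$, and $m(Kh)\to0$ uniformly as $\eps\to0$ by Lemma
\ref{lem:upper}. For vector bundles, both this conclusion and the
counterpart of the bound in Lemma \ref{lem:upper} are in \cite{WYY}.
\end{remark}

\section{Weakly holomorphic subbundles}\label{sec:regularity}

This section is independent of the previous ones. Integrals are now
taken with respect to Lebesgue measure.

\begin{theorem}[Uhlenbeck--Yau \cite{UY}]\label{thm:regularity}
Let $\cE$ be a hermitian holomorphic vector bundle on $X$. Let $\pi$ be
an $L^2_1$ section of $\End\cE$ with $\pi=\pi^*=\pi^2$ and
$(1-\pi)\dbar\pi=0$. Then the holomorphic sections of $\cE$ fixed by
$\pi$ almost everywhere form a saturated coherent subsheaf, whose fibre
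is the image of $\pi$ at almost every point.
\end{theorem}

\subsection{Maps to the Grassmannian}

The function $\tr\pi$ is integer-valued and of class $L^2_1$, so it is a
constant $k$. Let $r=\rk\cE$. Identify the Grassmannian $\Gr$ of
$k$-planes in $\CC^r$ with the set of orthogonal projections of rank $k$
for the standard metric. Call an $L^2_1$ map $f$ from an open subset of
$\CC^n$ to $\Gr$ \emph{weakly holomorphic} if $(1-f)\dbar f=0$. We
identify maps that agree almost everywhere.

Trivialize $\cE$ holomorphically over a small coordinate ball, and let
$f$ be the standard orthogonal projection onto the image of $\pi$. If
$\dagger$ denotes the standard adjoint, then $f\pi=\pi$ and $\pi f=f$
give $f(\pi+\pi^\dagger-1)=\pi$. Moreover
\[
 (\pi+\pi^\dagger-1)^2=1-(\pi-\pi^\dagger)^2\geq1 .
\]
Thus $f=\pi(\pi+\pi^\dagger-1)^{-1}$ is of class $L^2_1$. Differentiate
$f=\pi f$, and use $\dbar\pi=\pi\dbar\pi$ and $(1-f)\pi=0$. This shows
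that $f$ is weakly holomorphic.

Write $\DD_t\subset\CC$ for the disc of radius $t$ about $0$, and
$\DD=\DD_1$. The main step is the following.

\begin{proposition}\label{prop:small}
There are positive constants $\rho_n,e_n,C_n$, depending only on $n$ and
$r$, with the following property. If $f\colon\DD^n\to\Gr$ is weakly
holomorphic and $e:=\|\nabla f\|_{L^2}\leq e_n$, then $f$ is holomorphic
on $\DD^n_{\rho_n}$ and has oscillation at most $C_ne$ there.
\end{proposition}

We need two lemmas. The first uses Wente's inequality
\cite[Theorem 3.1.2]{He}, in the way familiar from the theory of
harmonic maps. The inequality says that for $g,g'\in L^2_1(\DD)$, the
solution of $\Delta u=g_xg'_y-g_yg'_x$ with zero boundary values is
continuous, and
\[
 \|u\|_{L^\infty}+\|\nabla u\|_{L^2}
 \leq C\|\nabla g\|_{L^2}\|\nabla g'\|_{L^2}.
\]

\begin{lemma}\label{lem:disc}
Every weakly holomorphic $f\colon\DD\to\Gr$ is holomorphic. Its
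oscillation on $\DD_{1/2}$ is at most $C(e+e^2)$, where
$e=\|\nabla f\|_{L^2}$.
\end{lemma}

\begin{proof}
We have $ff_{\bar z}=f_{\bar z}$. Differentiating $f^2=f$ gives
$f_{\bar z}f=0$, and taking adjoints gives $ff_z=0$. Hence, as
distributions,
\[
 f_{z\bar z}=(ff_{\bar z})_z-(ff_z)_{\bar z}
 =f_zf_{\bar z}-f_{\bar z}f_z .
\]
Each entry on the right is a linear combination of Jacobians. By Wente's
inequality, $f$ is the sum of a continuous function bounded by $Ce^2$
and a harmonic function whose gradient has $L^2$ norm at most $e+Ce^2$.
This proves continuity and the oscillation bound.

By continuity, the image of $f$ is locally the graph of an $L^2_1$
matrix function $F\colon\CC^k\to\CC^{r-k}$, in a suitable unitary basis.
The matrix $\xi=\binom{1}{F}$ satisfies $f\xi=\xi$, so
$(1-f)\dbar\xi=(1-f)(\dbar f)\xi=0$. The columns of
$\binom{0}{\dbar F}$ thus lie in the graph of $F$, which forces
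$\dbar F=0$.
\end{proof}

The second lemma is a classical inequality of Remez type. We write
$\|\cdot\|_Y$ for the root mean square over a set $Y$.

\begin{lemma}\label{lem:remez}
Put $\kappa=3^{4^{n+1}}$. If a measurable set $Y\subset\DD_t^n$ fills at
least a quarter of $\DD_t^n$, then
$\sup_{\DD^n_t}|P|\leq\kappa^d\|P\|_Y$ for every complex polynomial $P$
of degree at most $d$.
\end{lemma}

\begin{proof}
We may assume that $t=1$ and that the supremum is $1$, attained at a
point $y$ of the closed polydisc. The maximum principle for
$\zeta\mapsto\zeta^dP(x/\zeta)$, with $x\in\DD^n$, gives $|P|\leq3^d$ on
$\DD_3^n$. So $u=\log(3^d/|P|)$ is non-negative on $y+\DD_2^n$. As
$\log|P|$ is plurisubharmonic, the mean of $u$ there is at most
$u(y)=d\log3$. The set $Y$ fills at least a fraction $4^{-n-1}$ of
$y+\DD_2^n$, so the mean of $u$ on $Y$ is at most $d\log\kappa$. Since
$-\log|P|\leq u$, Jensen's inequality gives
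$\log\|P\|_Y\geq-d\log\kappa$.
\end{proof}

The approximation argument below follows Bernstein's method for
separately analytic functions; compare \cite{Sic}.

\begin{proof}[Proof of Proposition \ref{prop:small}]
We use induction on $n$, the case $n=1$ being Lemma \ref{lem:disc}.
Write points of $\DD^n$ as $(z,w)\in\DD\times\DD^{n-1}$. Put
\[
 \rho=\min(\rho_1,\rho_{n-1}),\qquad\theta=1/(2\kappa^2),\qquad
 t=\theta\rho .
\]
Constants $C$ depend only on $n$ and $r$.

Almost all slices $f(z,\cdot)$ and $f(\cdot,w)$ are weakly holomorphic.
By Fubini's theorem and Chebyshev's inequality, there are sets
$A\subset\DD_t$ and $B\subset\DD_t^{n-1}$, each of at least half the
measure, such that the slices with $z\in A$ or $w\in B$ have gradient of
$L^2$ norm at most $Ce$. If $e$ is small, these slices are holomorphic
on $\DD_\rho^{n-1}$ and $\DD_\rho$ respectively, with oscillation at most
$Ce$. The two families agree almost everywhere on $A\times B$. So, after
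removing null sets from $A$ and $B$, all their values on these polydiscs
lie within $Ce$ of one point of $\Gr$. In a suitable unitary basis they
are therefore graphs of matrices $F$ with $|F|\leq Ce$.

Let $\Pi'_d$ be the orthogonal projection of $L^2(A\times B)$ onto the
functions that are polynomials of degree at most $d$ in $z$. Define
$\Pi''_d$ likewise for $w$. Both act on matrices entry by entry. Cauchy's
estimates for the Taylor series of the slices give
\[
 \|F-\Pi'_dF\|_{A\times B}\leq Ce\,\theta^d,\qquad
 \|F-\Pi''_dF\|_{A\times B}\leq Ce\,\theta^d .
\]
Now $P_d=\Pi'_d\Pi''_dF$ is a polynomial in $(z,w)$ of degree at most
$2d$, and
\[
 \|F-P_d\|_{A\times B}
 =\|(F-\Pi'_dF)+\Pi'_d(F-\Pi''_dF)\|_{A\times B}\leq Ce\,\theta^d .
\]
By Lemma \ref{lem:remez},
\[
 \sup_{\DD^n_t}|P_{d+1}-P_d|\leq Ce\,\kappa^{2d+2}\theta^d\leq Ce\,2^{-d}.
\]
Thus $P_d$ converges uniformly on $\DD_t^n$ to a holomorphic matrix of
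norm at most $Ce$. Its graph is a holomorphic map
$g\colon\DD_t^n\to\Gr$, equal to $f$ almost everywhere on $A\times B$.

The identity theorem, applied to the slices with $z\in A$, shows that
$g=f$ almost everywhere on $A\times\DD_t^{n-1}$. For almost every
$w\in\DD_t^{n-1}$, the slice $f(\cdot,w)$ is holomorphic by Lemma
\ref{lem:disc}, whatever its energy. It agrees with $g(\cdot,w)$ almost
everywhere on $A$, and hence on all of $\DD_t$. So $f=g$ on $\DD_t^n$,
and we take $\rho_n=t$.
\end{proof}

\subsection{Removal of the singular set}

We use two classical facts. Here $\cH^s$ denotes Hausdorff measure.
\begin{enumerate}
\item[(a)] If $u$ is locally integrable on an open subset of $\RR^N$ and
$0\leq s<N$, then $t^{-s}\int_{B(x,t)}|u|\to0$ as $t\to0$, for
$\cH^s$-almost every $x$ \cite[\S2.4.3]{EG}.
\item[(b)] (Levi's theorem; see \cite[Chapter 1]{Siu}.) Let
$\Omega\subset\CC^{n-1}$ be a ball, $W\subset\Omega$ a non-empty open
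set, and $0<c'<c$. Every meromorphic function on
$(\{c'<|z|<c\}\times\Omega)\cup(\DD_c\times W)$ extends meromorphically
to $\DD_c\times\Omega$.
\end{enumerate}
The removal of $Z$ in the next proof is a known consequence of (b); see
\cite{Ch} for a sharper result.

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
Work on a ball $U$, with the weakly holomorphic map $f$ constructed
above. Let $Z\subset U$ be the closed set of points near which $f$ is
not holomorphic. If $n=1$, it is empty by Lemma \ref{lem:disc}. In
general, Proposition \ref{prop:small} and rescaling show that
\[
 t^{2-2n}\int_{x+\DD_t^n}|\nabla f|^2>e_n^2
 \qquad\text{for $x\in Z$ and all small $t$.}
\]
By (a), $\cH^{2n-2}(Z)=0$. In particular, removing $Z$ from a connected
open set leaves it connected. Choose a basis of $\CC^r$ in which some
value of $f$ on $U\setminus Z$ is a graph over $\CC^k$. Then $f$ is
generically the graph of a matrix $F$ of meromorphic functions on
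$U\setminus Z$, namely ratios of Pl\"ucker coordinates.

We claim that $F$ extends meromorphically across each $x\in Z$. The map
$y\mapsto([y-x],|y-x|)$ is smooth away from $x$, and its target
$\PP^{n-1}\times\RR$ has real dimension $2n-1$. So the image of
$Z\setminus\{x\}$ is a null set. Hence some small circle centred at $x$,
in a complex line through $x$, misses $Z$. Take affine coordinates
$(z,w)$ centred at $x$ in which this line is $w=0$. Since $Z$ is closed,
it misses a set $\{c'<|z|<c\}\times\Omega$, where $\Omega$ is a ball
about $0$ and $\DD_c\times\Omega$ is relatively compact in $U$. The
projection of $Z\cap\overline{\DD_c\times\Omega}$ to $\CC^{n-1}$ is a
compact null set, so it misses a non-empty open set $W\subset\Omega$. By
(b), $F$ extends to $\DD_c\times\Omega$. The extension agrees with $F$
off $Z$ by connectedness. This proves the claim.

Near any point of $U$ we can now write $F=G/g$, where $G$ is a
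holomorphic matrix and $g\not\equiv0$ is a holomorphic function. A
holomorphic section $(\xi',\xi'')$ of $\cO^k\oplus\cO^{r-k}$ is fixed by
$\pi$ almost everywhere exactly when $g\xi''-G\xi'=0$. The sheaf in the
theorem is thus locally the kernel of a morphism $\cO^r\to\cO^{r-k}$. It
is therefore coherent and saturated. Where $g\neq0$ its fibre is the
graph of $F$, which is the image of $\pi$ almost everywhere.
\end{proof}

\end{document}
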